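# Rydberg-biased freezing in arbitrarily large arrays of independently driven atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Rydberg-biased freezing, in which a strongly driven atom suppresses the excitation of a weakly driven one, in arrays of any size. Two sublattices are driven with Rabi frequencies $\Omega\ll\Omega_B$, and neighbours interact with strength $V_0$. The two-atom criterion for freezing fails here. If every weakly driven atom has an even number of neighbours, a perfect blockade gives no freezing at any Rabi-offset. The criterion is instead $\Omega\ll V_0\ll\Omega_B^2/\Omega$, apart from resonances at $V_0\sim\Omega_B$. We prove population bounds of optimal order that hold for exponentially or stretched-exponentially long times, uniformly in the number of atoms. For a chain with $V_0=\sqrt{40}\,\Omega_B/3$, the freezing time is at least exponential in $V_0/\Omega$. At large offset, and at almost every fixed ratio $\Omega_B/V_0$, a spontaneous emission rate as small as the inverse freezing time makes the freezing permanent. We also bound the entanglement entropy and the quantum discord, and give an explicit population bound for arbitrary atomic positions.

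## I. Introduction

Arrays of Rydberg atoms combine strong interactions with control of individual sites [1,2]. One use of that control is to stop the dynamics of selected atoms. Srivastava, Niranjan and Nath [3] found that, for two interacting atoms, raising the Rabi frequency $\Omega_B$ of one atom freezes the other. In the blockade limit, the atom with Rabi frequency $\Omega$ never exceeds the population $\Omega^2/(\Omega^2+\Omega_B^2)$. They named the effect Rydberg-biased freezing, showed that it survives spontaneous emission, and asked about more atoms and other geometries.

Krithika *et al.* [4] observed the effect with two and three nuclear spins, and noted its extension to an ensemble within one blockade volume. Freezing in long chains has been studied with time-periodic modulation [5,6], which is a different mechanism. To our knowledge, freezing by a static Rabi-offset has not been established for an extended array. The difficulty is that the strongly driven atoms store an extensive energy, which they can pass to the others.

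The closest general results concern prethermalization, with one large energy scale [7–9] or several [10,11]. De Roeck and Verreet [10] consider $q$ commuting charges whose frequencies obey a Diophantine condition with exponent $\tau$. Under a perturbation of relative size $\epsilon$, dressed versions of the charges survive for times $\exp(c\epsilon^{-1/p})$, for any $p>q+\tau$. Else, Ho and Dumitrescu [11] obtain any $p>q$ for a generic drive with $q$ frequencies. These theorems concern closed systems, and do not say whether the Rydberg model has a charge that enforces freezing.

In this paper we identify such charges, and we find parameters for which freezing fails. Our effective Hamiltonian is built by the iteration of Refs. [7,8,10,11], with a cutoff as in Nekhoroshev theory [12]. The structure of the model then gives more than the general theorems do. The population is of order $\epsilon^2$, although the dressing is of order $\epsilon$. For a chain with two incommensurate frequencies we reach $p=1$. Spontaneous emission can be included at any rate and for all times.

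Section II defines the model, and Sec. III states the results for the populations. Section IV derives the freezing from an effective Hamiltonian. Sections V and VI treat quantum correlations and dissipation. The longer calculations are in the appendices.

## II. Setup and model

Two-level atoms with states $|g\rangle$ and $|r\rangle$ occupy a finite bipartite graph. Sublattice $A$ has $N_A$ atoms, labelled $a$, with Rabi frequency $\Omega$. Sublattice $B$ has atoms labelled $b$, with Rabi frequency $\Omega_B=\Omega+\omega$. Each atom has between $1$ and $z$ neighbours, and atom $a$ has $z_a$ of them.

We write $n_i=|r\rangle\langle r|_i$ and $\sigma_i^-=|g\rangle\langle r|_i$, and use Pauli operators $X_i$, $Y_i$ and $Z_i=2n_i-1$. With $\hbar=1$ and $V_0>0$,

$$
H=H_0+\frac{\Omega}{2}\sum_aX_a+H_J,\qquad H_0=\frac{\Omega_B}{2}\sum_bX_b+V_0\sum_{\langle ab\rangle}n_an_b. \tag{1}
$$

The term $H_J=\sum_{i<j}J_{ij}n_in_j-\sum_i\Delta_in_i$ collects interaction tails of any range, errors in $V_0$, and detunings. Its strength is $J=\max_i(|\Delta_i|+\sum_j|J_{ij}|)$. A single bond with $J=0$ is the model of Ref. [3].

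With spontaneous emission at rate $\Gamma\ge0$, an observable obeys

$$
\frac{d\langle O\rangle}{dt}=\langle i[H,O]+\mathcal L^\dagger O\rangle,\qquad \mathcal L^\dagger O=\Gamma\sum_i\Big(\sigma_i^+O\sigma_i^--\tfrac12\{n_i,O\}\Big). \tag{2}
$$

Initially every atom of $A$ is in $|g\rangle$, and the state of $B$ is arbitrary. We follow the mean population

$$
P_A(t)=\frac1{N_A}\sum_a\langle n_a(t)\rangle .
$$

We set $t_\Gamma=\min(t,1/\Gamma)$, which equals $t$ when $\Gamma=0$. The positive constants $c$ and $C$ may change from line to line. They depend only on $z$ and on the exponent $\tau$ below, and never on the size of the graph.

## III. State population dynamics

We distinguish four regimes. Each has an energy scale $\xi$ and an exponent $\tau$, and an integer $K$ sets the freezing time.

| Regime | Condition | $\xi$ | $\tau$ |
|---|---|---|---|
| (a) Large offset | $\Omega_B\ge2z^2KV_0$ | $V_0/4$ | $0$ |
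| (b) Generic ratio | $\Omega_B/V_0=x$, for almost every $x>0$ | $c_xV_0$ | any $\tau>z+1$ |
| (c) Tuned ratio | $V_0=\sqrt{40}\,\Omega_B/3$, and each $b$ has at most two neighbours | $\Omega_B/162$ | $1$ |
| (d) Strong blockade | $V_0\ge4\,z!\,K\Omega_B$, and $\Gamma=0$ | $\Omega_B^2/(8\,z!\,V_0)$ | $0$ |

Here $0<c_x\le1$ depends on $x$, $z$ and $\tau$. Regime (c) includes the alternating chain, and any lattice of $A$ atoms with a $B$ atom on each edge. The small parameters are

$$
\epsilon=\frac{\Omega}{\xi},\quad\eta=\epsilon^2+\frac J\xi\quad\text{in (a)–(c)},\qquad\qquad\epsilon=\eta=\frac{\Omega+J}{\xi}\quad\text{in (d)}.
$$

**Result 1 (freezing).** *In each regime, if $K\ge(z+1)^2$ and $\eta K^{\tau+1}\le c$, then for all $t\ge0$*

$$
\sqrt{P_A(t)}\le C\epsilon\left(1+2^{-K}\xi\,t_\Gamma\right). \tag{3}
$$

Thus $P_A\le C\epsilon^2$ at least until $t_*=2^K/\xi$. For $J=0$, the largest allowed $K$ is, up to a constant factor,

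$$
\text{(a) }\min\Big(\frac{V_0^2}{\Omega^2},\frac{\Omega_B}{V_0}\Big),\quad\text{(b) }\Big(\frac{c_xV_0}{\Omega}\Big)^{2/(\tau+1)},\quad\text{(c) }\frac{V_0}{\Omega},\quad\text{(d) }\min\Big(\frac{\Omega_B^2}{V_0\Omega},\frac{V_0}{\Omega_B}\Big). \tag{4}
$$

The ratios in (b) and (c) need not be exact, since an error in $V_0$ can be placed in $H_J$.

The converse involves the scale $\xi_0=\min(V_0,\Omega_B^2/V_0)$.

**Result 2 (limits of freezing).** *Let every $z_a$ be even, let $J=\Gamma=0$, and start from $|g\cdots g\rangle$. For any $\Omega,\Omega_B,V_0>0$ there is a time $t\le1/\max(\Omega,\xi_0)$ at which*

$$
P_A(t)\ge c\,\min\left(1,\Omega^2/\xi_0^2\right). \tag{5}
$$

*If $V_0=\Omega_B$, there is a time $t\le1/\Omega$ at which $P_A(t)\ge c$, however large $V_0/\Omega$ is.*

This is proved in Appendix A. It covers the periodic chain and the periodic square and cubic lattices. On such lattices, Eqs. (3) and (5) match in regimes (a) and (d):

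$$
c\,\frac{\Omega^2}{\xi_0^2}\le\max_{t\le t_*}P_A(t)\le C\,\frac{\Omega^2}{\xi_0^2}.
$$

The condition

$$
\Omega\ll V_0\ll\Omega_B^2/\Omega \tag{6}
$$

is therefore necessary for freezing on these lattices. It is also sufficient when $\Omega_B/V_0$ is large or small. For two atoms, freezing persists as $V_0\to\infty$ [3]. In the array, that limit destroys it at every offset.

Result 1 requires $J\ll\xi$, which holds for instance in an array of well-separated pairs. Without this restriction we obtain a shorter freezing time, with explicit constants.

**Result 3 (arbitrary geometry).** *Let $H=\frac\Omega2\sum_aX_a+\frac{\Omega_B}2\sum_bX_b+\sum_{i<j}V_{ij}n_in_j$ with any $V_{ij}\ge0$, for example the full van der Waals interaction. Put $\mathcal V=\max_i\sum_jV_{ij}$ and $W=\min_a\frac12\sum_bV_{ab}$, and suppose $W>0$. Then for all $t,\Gamma\ge0$,*

$$
\sqrt{P_A(t)}\le\frac{\Omega}{W}\left[\frac32+\frac{\mathcal V}{2\Omega_B}+\frac{9\mathcal V^2}{8\Omega_B}\,t_\Gamma\right]. \tag{7}
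$$

This is proved in Appendix D.

## IV. Effective Hamiltonians

Let $m_b$ be the number of excited neighbours of $b$. Then $H_0=\sum_bh_b$, with $h_b=\frac{\Omega_B}2X_b+V_0m_bn_b$. At $m_b=m$, the eigenvalues of $h_b$ are

$$
e_{ms}=\tfrac12\left(mV_0+sE_m\right),\qquad E_m=\sqrt{\Omega_B^2+m^2V_0^2},\qquad s=\pm1. \tag{8}
$$

The corresponding projectors $\Pi_b^{ms}$ all commute, because they are diagonal on $A$ and different $b$ act on different atoms of $B$.

These levels explain Result 2. Exciting an atom with two neighbours can take them from energy $e_{0+}+e_{0-}=0$ to $2e_{1-}\simeq-\Omega_B^2/2V_0$. This becomes resonant in a perfect blockade. It can also take them from $2e_{0+}=\Omega_B$ to $e_{1+}+e_{1-}=V_0$, which is resonant at $V_0=\Omega_B$.

To prove freezing we use a charge $Q=\sum_b\sum_{m,s}q_{ms}\Pi_b^{ms}$, with $q_{0s}=0$ and, for $m\ge1$,

$$
q_{ms}=m\quad\text{in (a)–(c)},\qquad q_{ms}=z!\left[m(1+s)-\frac sm\right]\quad\text{in (d)}. \tag{9}
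$$

In (a)–(c) this is $Q=\sum_az_an_a$. In every regime $q_{ms}$ is a positive integer for $m\ge1$. Hence $v=\langle Q\rangle/N_A$ satisfies, in any state,

$$
P_A/z\le v\le CP_A. \tag{10}
$$

The smallest energy mismatch of a process on $k$ atoms of $B$ that changes the charge is

$$
\delta_k=\min\Big\{\Big|\sum_{j=1}^k(e_{m_js_j}-e_{m_j's_j'})\Big|\ :\ \sum_{j=1}^k(q_{m_js_j}-q_{m_j's_j'})\ne0\Big\}.
$$

Here $m_j$ and $m_j'$ run up to the largest number of neighbours of a $B$ atom. The sequence $\delta_k$ is nonincreasing. Appendix B shows that in each regime

$$
\delta_k\ge\xi k^{-\tau}\qquad(1\le k\le K). \tag{11}
$$

We keep track of locality through strong supports [8,10]. Let $\Sigma_b$ consist of $b$ and its neighbours. Let $\mathcal A_S$ be the algebra of operators that act only on the set of atoms $S$ and commute with every $\Pi_b^{ms}$ for which $\Sigma_b\not\subset S$. It grows with $S$.

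Let $H_S$ and $Q_S$ be the parts of $H_0$ and $Q$ with $\Sigma_b\subset S$. They belong to $\mathcal A_S$, and for $O_S\in\mathcal A_S$ we have $[H_0,O_S]=[H_S,O_S]$ and $[Q,O_S]=[Q_S,O_S]$. A *potential* is a sum $O=\sum_SO_S$ over nonempty sets, with $O_S\in\mathcal A_S$. Its norm is

$$
\|O\|_\kappa=\max_i\sum_{S\ni i}e^{\kappa|S|}\|O_S\| .
$$

We use the same norm when $O_S$ is only required to act on $S$.

From Eq. (11), Appendix C constructs Hermitian potentials $G_0,\dots,G_n$, $D$ and $R$. With $U=e^{iG_n}\cdots e^{iG_0}$, they satisfy

$$
UHU^\dagger=H_0+D+R,\quad[D,Q]=0,\quad\|R\|_3\le C\epsilon\xi2^{-K},\quad\sum_j\|G_j\|_2\le C\epsilon. \tag{12}
$$

The effective Hamiltonian $H_0+D$ conserves $Q$. The same appendix shows that the dressed charge is

$$
\tilde Q=U^\dagger QU=Q+Q^{(1)}+Q^{(2)},\qquad Q^{(1)}=-i\sum_j[G_j,Q],\qquad\|Q^{(2)}\|_1\le C\epsilon^2. \tag{13}
$$

Norm estimates alone would now give $P_A=O(\epsilon)$. To reach $\epsilon^2$, put $\Lambda_S=\prod_{a\in S\cap A}(1-n_a)$. Call a sum $\sum_SO_S$ *off-diagonal* if $\Lambda_SO_S\Lambda_S=0$ for every $S$. In that case $O_S=(1-\Lambda_S)O_S+\Lambda_SO_S(1-\Lambda_S)$, and the Cauchy–Schwarz inequality gives

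$$
|\langle O_S\rangle|\le2\|O_S\|\sqrt{\langle1-\Lambda_S\rangle}\le2\|O_S\|\sum_{a\in S\cap A}\sqrt{\langle n_a\rangle}.
$$

Summing over $S$, we find in any state

$$
|\langle O\rangle|\le2N_A\|O\|_0\sqrt{P_A}\le CN_A\|O\|_0\sqrt v. \tag{14}
$$

Because $q_{0s}=0$, we have $Q_S\Lambda_S=\Lambda_SQ_S=0$. So for any potential $O$, the sum $[O,Q]=\sum_S[O_S,Q_S]$ is off-diagonal. Since $\|Q_S\|\le C|S|$, it also satisfies $\|[O,Q]\|_{\kappa-1}\le C\|O\|_\kappa$. In particular, $Q^{(1)}$ is off-diagonal and $\|Q^{(1)}\|_1\le C\epsilon$.

For $u=\langle\tilde Q\rangle/N_A\ge0$, Eqs. (13) and (14) then give

$$
|u-v|\le C(\epsilon\sqrt v+\epsilon^2)\le v/2+C\epsilon^2. \tag{15}
$$

To bound $\langle Q^{(2)}\rangle$ we used that there are at most $(z+1)N_A$ atoms. Since $v(0)=0$, we have $u(0)\le C\epsilon^2$.

The Hamiltonian contribution to $\dot u$ is the expectation of $i[R,Q]/N_A$ in the state $U\rho U^\dagger$. In that state the charge density is $u$. Equations (12) and (14) therefore give

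$$
\dot u\big|_H\le2\alpha\sqrt u,\qquad\alpha=C\epsilon\xi2^{-K}. \tag{16}
$$

For $\Gamma=0$ this integrates to $\sqrt{u(t)}\le C\epsilon+\alpha t$. Equations (10) and (15) give $P_A\le C(u+\epsilon^2)$. This proves Result 1 for coherent dynamics.

## V. Quantum correlations

Freezing also limits the correlations between the sublattices. Let $\mathcal S_A$ be the von Neumann entropy of $A$, which for a pure total state is the entanglement entropy. The entropy of atom $a$ is at most $\mathsf h(\langle n_a\rangle)$, where $\mathsf h$ is the binary entropy. Subadditivity and concavity then give $\mathcal S_A\le N_A\mathsf h(P_A)$.

Each quantum discord [13] is the mutual information $\mathcal I$ minus a nonnegative classical part. The Araki–Lieb inequality $\mathcal S_{AB}\ge\mathcal S_B-\mathcal S_A$ [14] gives $\mathcal I\le2\mathcal S_A$. Hence, whenever Result 1 gives $P_A\le C\epsilon^2$,

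$$
\mathcal S_A,\ \mathcal D(A{:}B),\ \mathcal D(B{:}A)\ \le\ CN_A\,\epsilon^2\log_2(1/\epsilon). \tag{17}
$$

This extends the suppression of correlations found for two atoms in Ref. [3] to any array size, for pure and mixed states.

## VI. Dissipative dynamics

Weak dissipation can control a quantity whose conservation is broken even more weakly [15]. We now make this precise in regimes (a)–(c), where $\mathcal L^\dagger Q=-\Gamma Q$.

If $O_S$ acts on $S$, so does $\mathcal L^\dagger O_S$, and its norm is at most $2\Gamma|S|\,\|O_S\|$. Hence $\|\mathcal L^\dagger O\|_0\le2\Gamma\|O\|_1$.

The map $\mathcal L^\dagger$ also preserves off-diagonal sums. For $a\in S$ this follows from $\sigma_a^-\Lambda_S=n_a\Lambda_S=0$. The operators of $B$ atoms commute with $\Lambda_S$, and atoms outside $S$ do not contribute.

We can therefore apply Eq. (14) to $\mathcal L^\dagger Q^{(1)}$. Together with Eq. (15), this yields

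$$
\frac{\langle\mathcal L^\dagger\tilde Q\rangle}{N_A}\le-\Gamma v+C\Gamma(\epsilon\sqrt v+\epsilon^2)\le-\frac\Gamma2v+C\Gamma\epsilon^2\le-\frac\Gamma3(u-u_0),
$$

where $u_0=C\epsilon^2$ is chosen to be at least $u(0)$. Adding Eq. (16),

$$
\dot u\le2\alpha\sqrt u-\frac\Gamma3(u-u_0). \tag{18}
$$

Put $w=\sqrt u-\sqrt{u_0}$. Whenever $w>0$, Eq. (18) gives $\dot w\le\alpha-\Gamma w/6$. Since $w(0)\le0$, it follows that $w(t)\le\alpha\min(t,6/\Gamma)$. This completes the proof of Result 1.

For $\Gamma\ge1/t_*$, we thus have $P_A\le C\epsilon^2$ at all times. Equation (18) holds in every state, so the same bound holds in every steady state. It is also reached asymptotically from any initial state.

The order $\epsilon^2$ is optimal in the steady state too. From Eq. (2),

$$
\frac{d\langle\sigma_a^-\rangle}{dt}=\frac{i\Omega}2(2\langle n_a\rangle-1)-\langle(i\hat\nu_a+\Gamma/2)\sigma_a^-\rangle,
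$$

where $\hat\nu_a$ is the coefficient of $n_a$ in $H$, with $\|\hat\nu_a\|\le zV_0+J$. Setting the derivative to zero and using the Cauchy–Schwarz inequality gives

$$
\tfrac12\Omega\,|1-2\langle n_a\rangle|\le(zV_0+J+\Gamma/2)\sqrt{\langle n_a\rangle}.
$$

The hypotheses of Result 1 imply $\Omega,J\le V_0$. So in regimes (a)–(c), for $1/t_*\le\Gamma\le V_0$, every steady state obeys

$$
c\,\frac{\Omega^2}{V_0^2}\le P_A\le C\,\frac{\Omega^2}{\xi^2}, \tag{19}
$$

with $\xi$ proportional to $V_0$.

## VII. Conclusions

We have proved Rydberg-biased freezing for arrays of any size and dimension, with a residual population of optimal order. On lattices of even coordination it requires a finite interaction in the window (6), and it fails at $V_0=\Omega_B$. Neither restriction appears for two atoms. In regimes (a)–(c), a decay rate as small as $1/t_*$ makes the freezing permanent.

The constants in Result 1 are not optimized, so that result is asymptotic. The time $t_*$ is a lower bound, and we do not claim that a closed array stays frozen forever. The exact lifetime, dissipation in regime (d), and the perfect blockade at odd coordination are not settled here.

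## Appendix A: Perturbation theory at short times

Work in the interaction picture of $H_0$, which commutes with $n_a$. The operator $X_a(t)=e^{iH_0t}X_ae^{-iH_0t}$ has norm one and acts only on $S_a=\bigcup_{b\sim a}\Sigma_b$, where $b\sim a$ denotes neighbours.

Expand $\langle n_a(t)\rangle$ to second order in $\Omega$. The exact remainder is a threefold time integral of a nested commutator, which has at most $C$ nonzero terms. Using $n_a|g\cdots g\rangle=0$ and $[n_a,X_{a'}(t)]=0$ for $a'\ne a$, we obtain

$$
\langle n_a(t)\rangle\ge\frac{\Omega^2}4I_a^2-C(\Omega t)^3,\qquad I_a=\Big\|\int_0^t|\chi(t')\rangle^{\otimes z_a}dt'\Big\|. \tag{A1}
$$

Here $|\chi(t)\rangle=e^{ih^{(1)}t}e^{-ih^{(0)}t}|g\rangle$ is the state of one neighbour in $X_a(t)|g\cdots g\rangle$, and $h^{(m)}=\frac{\Omega_B}2X+mV_0n$. We need two lower bounds on $I_a$.

First, $\|h^{(1)}-h^{(0)}\|=V_0$ and $\|h^{(m)}|g\rangle\|=\Omega_B/2$. Hence $\||\chi(t)\rangle-|g\rangle\|\le\min(V_0,\Omega_B)\,t$, and

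$$
I_a\ge t\left[1-\tfrac12z\min(V_0,\Omega_B)\,t\right]. \tag{A2}
$$

Second, let $V_0\ge\Omega_B$. Put $\tan2\vartheta=\Omega_B/V_0$ with $0<\vartheta\le\pi/8$, and $\gamma_\pm=(\cos\vartheta\pm\sin\vartheta)/2$. With $\varphi=\Omega_Bt/2$, the overlaps of $|\chi(t)\rangle$ with the eigenvectors of $h^{(1)}$ are

$$
f_-=e^{ie_{1-}t}(\gamma_+e^{i\varphi}+\gamma_-e^{-i\varphi}),\qquad f_+=e^{ie_{1+}t}(\gamma_+e^{-i\varphi}-\gamma_-e^{i\varphi}).
$$

We have $\gamma_++\gamma_-\le1$, $\gamma_+\gamma_-\ge1/(4\sqrt2)$ and $|e_{1-}|\le\xi_0/4$.

Because $z_a$ is even, $(\gamma_+e^{i\varphi}+\gamma_-e^{-i\varphi})^{z_a}$ has a constant term, which is at least $\beta=(4\sqrt2)^{-z/2}$. Its other terms oscillate at nonzero multiples of $\Omega_B$, with coefficients summing to at most one. From $I_a\ge|\int_0^tf_-^{z_a}dt'|$ we get

$$
I_a\ge t\left[\beta-\frac2{\Omega_Bt}-\frac{z\xi_0t}8\right]. \tag{A3}
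$$

Fix $\theta\le\min(1,2\beta/z)$ so small that $C\theta\le\beta^2/32$ in Eq. (A1). Put $t_1=\theta/\max(\Omega,\xi_0)$.

- If $V_0\ge\Omega_B$ and $\Omega_Bt_1\ge8/\beta$, take $t=t_1$ in Eq. (A3).
- Otherwise $\min(V_0,\Omega_B)\,t_1\le8/\beta$, and we take $t=\beta t_1/(8z)$ in Eq. (A2).

In both cases $I_a\ge\beta t/2$ for every $a$. Thus $P_A(t)\ge\beta^2(\Omega t)^2/32$, which is Eq. (5).

If $V_0=\Omega_B$, use $I_a\ge|\int_0^t(f_+f_-)^{z_a/2}dt'|$ instead. The product $f_+f_-$ has constant term $1/(4\sqrt2)$, and its other frequencies are $\Omega_B$ and $2\Omega_B$. The absolute values of its coefficients sum to at most one. So Eq. (A3) holds without its last term. The same two cases, now with $t_1=\theta/\Omega$, give $P_A(t)\ge c$.

## Appendix B: Energy mismatches

We prove Eq. (11). Let $\nu$ be the energy mismatch of a charge-changing process on $k\le K$ atoms of $B$. All quantities denoted by $l$ are integers.

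*Regime (a).* We have $0\le E_m-\Omega_B\le z^2V_0^2/(2\Omega_B)$. Therefore

$$
\nu=\tfrac12lV_0+l'\Omega_B+\varrho,\qquad1\le|l|\le zK,\qquad|\varrho|\le\frac{Kz^2V_0^2}{2\Omega_B}\le\frac{V_0}4.
$$

The sum of the first two terms has modulus at least $V_0/2$. This is immediate for $l'=0$, and follows from $\Omega_B-zKV_0/2\ge V_0/2$ otherwise. Hence $|\nu|\ge V_0/4$.

*Regime (b).* Here

$$
\nu=\frac{V_0}2\Big(l+\sum_{m=0}^zl_m\sqrt{x^2+m^2}\Big),\qquad l\ne0,\qquad|l_m|\le2k.
$$

If all $l_m$ vanish, then $|\nu|\ge V_0/2$. Otherwise we use the following theorem of Kleinbock and Margulis [16]. Let $\phi_0,\dots,\phi_z$ be real analytic on an interval, with $1,\phi_0,\dots,\phi_z$ linearly independent over $\mathbb R$. Then for almost every $x$ and every $\tau>z+1$, there is $c_x'>0$ such that

$$
\Big|l+\sum_ml_m\phi_m(x)\Big|\ge c_x'\big(\max_m|l_m|\big)^{-\tau}
$$

whenever the $l_m$ are not all zero.

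The functions $1$ and $\phi_m=\sqrt{x^2+m^2}$ are independent on $x>0$. Indeed, $\phi_0=x$, and for $m\ge1$ only $\phi_m$ has a branch point at $im$. Equation (11) follows with $c_x=2^{-\tau-1}\min(1,c_x')$.

*Regime (c).* Only $m=0,1,2$ occur, and $(E_0,E_1,E_2)=(3,7,13)\,\Omega_B/3$. Thus

$$
\nu=\frac{\Omega_B}6(l\sqrt{40}+l'),\qquad1\le|l|\le2k.
$$

Suppose $|l\sqrt{40}+l'|\le1$, since otherwise there is nothing to prove. Then $|l\sqrt{40}-l'|\le4\sqrt{40}\,k+1\le27k$. The product of these two moduli is the nonzero integer $|40l^2-l'^2|$. Hence $|\nu|\ge\Omega_B/(162k)$.

*Regime (d).* Put $L=z!$ and $\zeta=\Omega_B^2/(4V_0)$. We have $e_{0s}=s\Omega_B/2$. For $m\ge1$, the level $e_{ms}$ differs from $mV_0(1+s)/2+s\zeta/m$ by at most $\zeta^2/V_0$. Therefore

$$
\nu=l_1V_0+\tfrac12l_2\Omega_B+l_3\zeta/L+\varrho,\qquad|l_2|\le2K,\quad|l_3|\le2KL,\quad|\varrho|\le2K\zeta^2/V_0.
$$

By Eq. (9) the charge changes by $2Ll_1-l_3$, so $l_1$ and $l_3$ cannot both vanish. The condition $V_0\ge4LK\Omega_B$ gives

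$$
\tfrac12|l_2|\Omega_B\le V_0/4,\qquad|l_3|\zeta/L\le\Omega_B/8,\qquad|\varrho|\le\zeta/(2L)\le\Omega_B/8.
$$

If $l_1\ne0$, then $|\nu|\ge V_0/2$. If $l_1=0$ and $l_2\ne0$, then $|\nu|\ge\Omega_B/4$. If $l_1=l_2=0$, then $l_3\ne0$ and $|\nu|\ge\zeta/(2L)$. The last bound is the smallest of the three, and it equals $\xi$.

## Appendix C: Construction of the effective Hamiltonian

*Commutators.* The commutator of two potentials is a potential, with $[G_{S_1},O_{S_2}]$ assigned to $S_1\cup S_2$. Only overlapping sets contribute. A given atom of the union lies in $S_1$ or in $S_2$, so for $\kappa\ge0$ and $\ell>0$,

$$
\|[G,O]\|_\kappa\le2\|O\|_\kappa\max_i\sum_{S\ni i}|S|e^{\kappa|S|}\|G_S\|+(G\leftrightarrow O)\le\frac4{e\ell}\|G\|_{\kappa+\ell}\|O\|_{\kappa+\ell}.
$$

The second step uses $|S|\le e^{\ell|S|}/(e\ell)$. Apply this $p$ times with $\ell/p$ in place of $\ell$, and use $p^p\le e^pp!$. For $0<\ell\le\kappa$ we get

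$$
\big\|[G^{(1)},[\dots,[G^{(p)},O]\dots]]\big\|_{\kappa-\ell}\le p!\left(\frac4\ell\right)^p\|O\|_\kappa\prod_{i=1}^p\|G^{(i)}\|_\kappa. \tag{C1}
$$

*Removing one term.* Define

$$
\mathcal PO=\frac1{2\pi}\int_0^{2\pi}e^{i\theta Q}Oe^{-i\theta Q}d\theta .
$$

This projects onto operators that commute with $Q$. It preserves $\mathcal A_S$ and does not increase norms. We apply it to potentials term by term.

Let $O\in\mathcal A_S$ be Hermitian, with $\mathcal PO=0$ and $|S|\le K$. Using the joint spectral projectors of $H_S$ and $Q_S$, write $O=\sum_\nu O_\nu$ with $[H_0,O_\nu]=\nu O_\nu$ and $O_\nu\in\mathcal A_S$. Only charge-changing transitions on at most $|S|$ atoms of $B$ occur, so $|\nu|\ge\delta_{|S|}$. The operator $G=\sum_\nu O_\nu/(i\nu)$ is Hermitian, lies in $\mathcal A_S$, and satisfies $i[G,H_0]=-O$.

Bohr's inequality [17] states that a finite sum $f(t)=\sum_\nu f_\nu e^{i\nu t}$ with all $|\nu|\ge\delta$ obeys $\sup|f|\le\frac\pi{2\delta}\sup|f'|$. We apply it to the matrix elements of $e^{iH_0t}Ge^{-iH_0t}$ between arbitrary unit vectors. With Eq. (11), this gives

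$$
\|G\|\le\frac{\pi|S|^\tau}{2\xi}\|O\|. \tag{C2}
$$

*One step.* Suppose the Hamiltonian is $H_0+D_j+R_j$, where $\mathcal PD_j=D_j$ and $\mathcal PR_j=0$. Split $R_j=R_j^<+R_j^>$ into terms with $|S|\le K$ and $|S|>K$. Solve $i[G_j,H_0]=-R_j^<$ term by term. Conjugation by $e^{iG_j}$ gives $H_0+D_j+R_j^>+T_j$, where

$$
T_j=\sum_{p\ge1}\frac{(i\,\mathrm{ad}_{G_j})^p}{p!}\Big(D_j+R_j-\frac{R_j^<}{p+1}\Big),\qquad\mathrm{ad}_GO=[G,O].
$$

We set $D_{j+1}=D_j+\mathcal PT_j$ and $R_{j+1}=R_j^>+(1-\mathcal P)T_j$.

For a decreasing sequence $\kappa_j$, let $d_j$ and $r_j$ be the $\kappa_j$-norms of $D_j$ and $R_j$. Put $y_j=4\|G_j\|_{\kappa_j}/(\kappa_j-\kappa_{j+1})$. If $y_j<1$, Eq. (C1) gives

$$
\|T_j\|_{\kappa_{j+1}}\le\frac{y_j}{1-y_j}(d_j+r_j). \tag{C3}
$$

*The first step.* Take $\kappa_0=5$ and $\kappa_1=4$, with $D_0=\mathcal P(H-H_0)$ and $R_0=(1-\mathcal P)(H-H_0)$. We have $X_a\in\mathcal A_{S_a}$, $n_a\in\mathcal A_{\{a\}}$ and $n_b\in\mathcal A_{\Sigma_b}$. Each atom lies in a bounded number of these sets. Products $n_in_j$ are assigned to the corresponding unions, so every term has $|S|\le(z+1)^2\le K$.

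In (a)–(c), $\mathcal PX_a=0$ and $\mathcal PH_J=H_J$. Hence $d_0\le CJ$ and $r_0\le C\Omega$. In (d), both $d_0$ and $r_0$ are at most $C(\Omega+J)$.

In all cases Eq. (C2) gives $\|G_0\|_5\le C\epsilon$. For small enough $c$ in Result 1 we have $y_0\le1/2$, and Eq. (C3) gives $\|T_0\|_4\le C\epsilon(\Omega+J)$. Since $R_0^>=0$,

$$
r_1\le C\epsilon\xi,\qquad\mu\equiv d_1+r_1\le C\eta\xi. \tag{C4}
$$

In (a)–(c), the drive enters $\mu$ only through $\Omega^2$. This doubles the power of $1/\Omega$ in the corresponding entries of Eq. (4).

*The remaining steps.* For $j=1,\dots,n$ with $n=\lfloor K/2\rfloor$, take $\kappa_{j+1}=\kappa_j-2/K$, so that $\kappa_{n+1}\ge3$. Equation (C2) gives $y_j\le\pi K^{\tau+1}r_j/\xi$. By Eq. (C4), we can choose $c$ in Result 1 so that $\pi K^{\tau+1}\mu/\xi\le1/21$.

Assume $d_j+r_j\le\mu$, which holds for $j=1$. Then $y_j\le1/21$ and $y_j\mu\le r_j/21$, so Eq. (C3) gives $\|T_j\|_{\kappa_{j+1}}\le r_j/20$. The terms of $R_j^>$ have $|S|>K$, so $\|R_j^>\|_{\kappa_{j+1}}\le e^{-2}r_j$. Consequently

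$$
r_{j+1}\le\Big(e^{-2}+\frac1{10}\Big)r_j\le\frac{r_j}4,\qquad d_{j+1}\le d_j+\frac{r_j}{20}.
$$

Thus $d_{j+1}+r_{j+1}\le\mu$, and the induction continues.

Put $D=D_{n+1}$ and $R=R_{n+1}$. Then $\|R\|_3\le4^{-n}r_1\le C\epsilon\xi2^{-K}$. Equation (C2) also gives

$$
\sum_{j\ge1}\|G_j\|_2\le\frac\pi{2\xi}\max_{k\ge1}\big(k^\tau e^{-k}\big)\sum_{j\ge1}r_j\le C\epsilon.
$$

This proves Eq. (12).

Finally, expand $U^\dagger QU=e^{-i\,\mathrm{ad}_{G_0}}\cdots e^{-i\,\mathrm{ad}_{G_n}}Q$. The part of first degree in the $G_j$ is $Q^{(1)}$. By Eq. (C1) and the multinomial theorem, the part of degree $p$ has $1$-norm at most $(4\sum_j\|G_j\|_2)^p\|Q\|_2$. Since $\|Q\|_2\le C$, summing over $p\ge2$ proves Eq. (13).

## Appendix D: Arbitrary geometry

A strongly driven atom shifts its neighbour by half their interaction, as found in Ref. [3]. Accordingly, put $W_a=\frac12\sum_bV_{ab}$ and define

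$$
F_0=\sum_aW_an_a+\sum_{a<a'}V_{aa'}n_an_{a'},\qquad F_1=\frac\Omega2\sum_aX_a,\qquad F_2=-\frac{\Omega}{4\Omega_B}\sum_{a,b}V_{ab}Y_aY_b .
$$

Let $F=F_0+F_1+F_2$ and $f=\langle F\rangle/N_A$. Then $f(0)=0$.

Apart from terms acting only on $B$, the Hamiltonian is $F_0+F_1+\frac12\sum_{a,b}V_{ab}n_aZ_b$. Hence

$$
i[H,F_0+F_1]=-\frac\Omega4\sum_{a,b}V_{ab}Y_aZ_b .
$$

This is cancelled exactly by $i[\frac{\Omega_B}2\sum_bX_b,F_2]$. Two Hamiltonian contributions to $\dot f$ remain.

1. The commutator of $F_1$ with $F_2$ contributes at most $\Omega^2\mathcal V/(4\Omega_B)$.
2. The interaction terms involving $a$ or $b$ sum to an operator between $0$ and $2\mathcal V$. Their commutator with $Y_aY_b$ therefore has norm at most $2\mathcal V$, and it flips atom $a$. As in Eq. (14), its expectation is at most $4\mathcal V\sqrt{\langle n_a\rangle}$ in modulus. The total contribution is at most $\Omega\mathcal V^2\sqrt{P_A}/\Omega_B$.

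For the dissipator, $\mathcal L^\dagger F_0\le-\Gamma F_0$, $\mathcal L^\dagger F_1=-\Gamma F_1/2$ and $\mathcal L^\dagger F_2=-\Gamma F_2$. Since $|\langle F_1\rangle|\le N_A\Omega\sqrt{P_A}$,

$$
\dot f\le-\Gamma f+\Big(\frac{\Gamma\Omega}2+\frac{\Omega\mathcal V^2}{\Omega_B}\Big)\sqrt{P_A}+\frac{\Omega^2\mathcal V}{4\Omega_B}. \tag{D1}
$$

Because $V_{aa'}\ge0$, we also have

$$
f\ge WP_A-\Omega\Big(1+\frac{\mathcal V}{2\Omega_B}\Big)\sqrt{P_A}. \tag{D2}
$$

Let $M=\max_{t'\le t}\sqrt{P_A(t')}$. Integrate Eq. (D1) up to the time of this maximum and use Eq. (D2) there. The result is

$$
WM^2\le\Omega M\Big[\frac32+\frac{\mathcal V}{2\Omega_B}+\frac{\mathcal V^2t_\Gamma}{\Omega_B}\Big]+\frac{\Omega^2\mathcal Vt_\Gamma}{4\Omega_B}.
$$

If $M\le\Omega/W$, Eq. (7) already holds. Otherwise $\Omega\le MW\le M\mathcal V/2$, so the last term is at most $\Omega M\mathcal V^2t_\Gamma/(8\Omega_B)$. Dividing by $WM$ gives Eq. (7).
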